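\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\renewcommand{\thecorintro}{\Alph{corintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmkintro}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bw}{\mathbf{w}}
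\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Density of real quadratic singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Darmon and Vonk attach to two real quadratic irrationalities $\omega,\tau$ a $p$-adic number $J_p(\omega,\tau)$, which is expected to behave like a difference of singular moduli. We prove that these numbers satisfy no relations. If $\omega_1,\dots,\omega_r$ are inequivalent and $p$ is inert in their orders, then every element of $(\Q_{p^2}^\times)^r$ is a limit of tuples $(J_p(\omega_i,\tau))_i$, with $\tau$ in any prescribed real quadratic field in which $p$ is inert.

We also prove a density theorem for the values of varying rigid meromorphic cocycles at fixed points. It gives non-vanishing at every character of the narrow class group, and shows that the reciprocity law conjectured by Darmon and Vonk produces primitive elements.
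\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be a prime. In \cite{DV21}, Darmon and Vonk proposed a theory of singular moduli for real quadratic fields, in which modular functions are replaced by rigid meromorphic cocycles. Classical singular moduli are non-trivial and distinguish ideal classes for a simple reason: the $j$-function is injective on the modular curve. The new invariants are not the values of any one function, and this reason is no longer available. Here we settle the question of their non-degeneracy by showing that they are $p$-adically dense, jointly in any finite number of cocycles (Theorem~\ref{thmA}). The same method applies to arbitrary rigid meromorphic cocycles (Theorem~\ref{thmB}), and to the case where the points are fixed and the cocycle varies (Theorem~\ref{thmC}).

\subsection{Main results}

\subsubsection*{Real quadratic singular moduli}

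Fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\Cp$. Let $\cM$ be the field of rigid meromorphic functions on $\Hp=\PP^1(\Cp)\smallsetminus\PP^1(\Q_p)$. The groups
\[
G=\SL_2(\Z)\subset\Gamma=\SL_2(\Z[1/p])
\]
act on $\cM$ by $(\gamma f)(z)=f(\gamma^{-1}z)$. We write $\Gamma_\infty$ for the group of upper triangular matrices in $\Gamma$.

An \emph{RM point} is a point $\tau\in\Hp$ that generates a real quadratic field. Two RM points are \emph{equivalent} if they lie in the same $\Gamma$-orbit. The stabiliser of $\tau$ in $\Gamma$ is $\pm\gamma_\tau^{\Z}$, where $\gamma_\tau=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is normalised by $c\tau+d>1$. By a \emph{cocycle} we always mean a crossed homomorphism, so that $J(\gamma\delta)=J(\gamma)\cdot\gamma J(\delta)$. The value of a function-valued cocycle $J$ at $\tau$ is
\[
J[\tau]:=J(\gamma_\tau)(\tau).
\]

Consider the following condition on an RM point:
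\begin{equation}\label{inert}\tag{inert}
\textrm{$p$ is inert in its field and does not divide its discriminant.}
\end{equation}
To each $\omega$ satisfying \eqref{inert}, Darmon and Vonk attach a cocycle $J_\omega:G\to\cM^\times$ whose zeros and poles lie in $\Gamma\omega$. It is well defined up to a character of $G$, of order dividing $12$ (see \S\ref{ss:DV}). We fix one choice, and put
\[
J_p(\omega,\tau):=J_\omega[\tau]\in\Cp^\times
\]
for $\tau$ satisfying \eqref{inert} and inequivalent to $\omega$. We write $\Q_{p^2}$ for the unramified quadratic extension of $\Q_p$.

\begin{thmintro}[Density]\label{thmA}
Let $\omega_1,\dots,\omega_r$ be pairwise inequivalent RM points satisfying \eqref{inert}, and let $K$ be a real quadratic field in which $p$ is inert. Let $\theta_1,\dots,\theta_r\in\Q_{p^2}^\times$ and $M\geq 1$. Then there are infinitely many inequivalent $\tau\in K$ satisfying \eqref{inert} such that
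\[
J_p(\omega_i,\tau)/\theta_i\equiv 1\pmod{p^M}\qquad\textrm{for $i=1,\dots,r$.}
\]
\end{thmintro}

The twelfth power of $J_p(\omega,\tau)$ always lies in $\Q_{p^2}$ (Remark~\ref{rmk:rational}), so the theorem is essentially optimal. A polynomial that vanishes on $(\Q_{p^2}^\times)^r$ is zero, and we obtain the following.

\begin{corintro}\label{corA}
In the setting of Theorem~\ref{thmA}, no non-zero polynomial over $\Cp$ vanishes at $(J_p(\omega_i,\tau))_{i}$ for all but finitely many classes of $\tau\in K$.
\end{corintro}

\begin{rmkintro}
The conjectural factorisations in \cite{DV21} closely resemble those of Gross and Zagier \cite{GZ} for $j(\omega)-j(\tau)$, and one may ask whether $J_p(\omega,\tau)$ is itself a difference of two ``$j$-invariants''. By Corollary~\ref{corA} it is not, even if $\omega$ is restricted to two classes and $\tau$ to one field.
\end{rmkintro}

\subsubsection*{Rigid meromorphic cocycles}

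Following \cite{DV21}, a \emph{rigid meromorphic cocycle} is a cocycle $J:\Gamma\to\cM^\times$ with $J(\Gamma_\infty)\subset\Cp^\times$. These are the cocycles whose values are conjectured to be algebraic. We call $J$ \emph{constant} if $J(\Gamma)\subset\Cp^\times$. In the next result $p$ may ramify in $K$.

\begin{thmintro}[Non-triviality]\label{thmB}
Let $J$ be a non-constant rigid meromorphic cocycle, and let $K$ be a real quadratic field in which $p$ does not split.
\begin{itemize}
\item[(i)] For infinitely many inequivalent $\tau\in K$, the value $J[\tau]$ is an element of infinite order of $\Cp^\times$.
\item[(ii)] If some $J(\gamma)$ has a zero or pole of order $m$ at a point of $K_p$, then every element of $(K_p^\times)^m$ is a limit of values $J[\tau]$ with $\tau\in K$.
\end{itemize}
\end{thmintro}

Part (i) has a short direct proof. Part (ii) comes from the same source as Theorem~\ref{thmA}.

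\subsubsection*{Varying the cocycle}

For explicit class field theory, one wants to fix the points and choose the cocycle.

\begin{thmintro}[Density in the other variable]\label{thmC}
Let $\tau_1,\dots,\tau_r$ be pairwise inequivalent RM points satisfying \eqref{inert}. Let $K$ be a real quadratic field in which $p$ is inert and which contains none of the $\tau_i$. Then there is an integer $d\geq 1$ with the following property. For all $\theta_1,\dots,\theta_r\in\Q_{p^2}^\times$ and $M\geq 1$, there is a rigid meromorphic cocycle $J$, with all its zeros and poles in $K$, such that
\[
J[\tau_i]/\theta_i^{d}\equiv 1\pmod{p^M}\qquad\textrm{for $i=1,\dots,r$.}
\]
\end{thmintro}

Let $\tau$ satisfy \eqref{inert}, put $L=\Q(\tau)$, and let $H_\tau$ be the narrow ring class field of the order attached to $\tau$. Through the narrow class group, $\Gal(H_\tau/L)$ acts simply transitively on the classes of RM points with the same discriminant as $\tau$. We denote this action by $\sigma\star\tau$. For a rigid meromorphic cocycle $J$, let $H_J$ be the compositum of the narrow ring class fields of its zeros and poles. Darmon and Vonk predict that $J[\tau]$ lies in $H_JH_\tau$ and obeys a reciprocity law. We recall a weak form of this as Conjecture~\ref{conj:DV}.

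\setcounter{corintro}{2}
\begin{corintro}\label{corC}
Let $\tau$ satisfy \eqref{inert}, and let $K\neq L$ be a real quadratic field in which $p$ is inert. There is a rigid meromorphic cocycle $J$, with all its zeros and poles in $K$, such that:
\begin{itemize}
\item[(i)] For \emph{every} character $\chi$ of $\Gal(H_\tau/L)$, we have
\[
\sum_\sigma\chi(\sigma)\ord_pJ[\sigma\star\tau]\neq 0
\qquad\textrm{and}\qquad
\sum_\sigma\chi(\sigma)\log_pJ[\sigma\star\tau]\neq 0.
\]
\item[(ii)] If Conjecture~\ref{conj:DV} holds, then a power $\alpha$ of $J[\tau]$ generates $H_JH_\tau$ over $H_JL$. Moreover, the Galois closure of $KL(\alpha)$ over $\Q$ contains the subfield of $H_\tau$ fixed by $\Gal(H_\tau/L)[2]$.
\end{itemize}
\end{corintro}

\begin{rmkintro}
We do not prove that any of these values is algebraic. Corollary~\ref{corC}(ii) is the only conditional statement in the paper.
\end{rmkintro}

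\subsection{Strategy}

The value $J[\tau]$ is a product over the period of a continued fraction of $\tau$, and it is not a continuous function of $\tau$. For a fixed length of the period, however, it is $p$-adically continuous in the \emph{partial quotients}. We therefore allow these to be $p$-adic integers, prove density in the larger family, and return to RM points by a congruence. The proof has three ingredients:
\begin{enumerate}
\item[(A)] An exact formula for $J[\tau]$ when $\gamma_\tau$ is a product of two unipotent matrices (Lemma~\ref{lem:unip}).
\item[(B)] A study of the closed $p$-adic words (Proposition~\ref{prop:loops}). Their contributions form a group. A word that passes near one zero of $J$, and returns by a detour, moves the value by an arbitrary factor.
\item[(C)] An approximation result (Proposition~\ref{prop:approx}), which replaces the $p$-adic data by integral data for which the fixed point lies in the prescribed field $K$.
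\end{enumerate}
Together they give a general density theorem (Theorem~\ref{thm:main}), from which Theorems~\ref{thmA} and~\ref{thmB}(ii) follow. For Theorem~\ref{thmC} we show that $\omega\mapsto J_p(\omega,\tau)^{12}$ is also the value of a cocycle to which the general theorem applies.

\subsection{Relation to previous works}

\subsubsection*{Comparison with \cite{DV21,DV22,DPV,Spr}}
The construction of $J_\omega$, the definition of its values through $\SL_2(\Z)$, and the use of Hecke operators to produce rigid meromorphic cocycles are due to Darmon and Vonk \cite{DV21,DV22}. Their computations exhibit many non-trivial values, but we know of no earlier density or independence theorem for them. The values of the Dedekind--Rademacher cocycle, which has no zeros or poles, were identified with Gross--Stark units in \cite{DPV}. Sprehe \cite{Spr} proved the antisymmetry of real quadratic singular moduli, which explains the resemblance between Theorems~\ref{thmA} and~\ref{thmC}. We need antisymmetry only for $p$-adic valuations. These are weighted intersection numbers of the kind studied in \cite{DV21,Ric}, and for them the property is elementary.

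\subsubsection*{Comparison with \cite{Wil,McM,AY}}
Wilson \cite{Wil} and McMullen \cite{McM} constructed families of periodic continued fractions in a fixed real quadratic field. Ash and Yasaki \cite{AY} showed, under the generalised Riemann hypothesis, that the closed geodesics of a fixed field span the homology of modular curves. Like these authors, we force the trace of a matrix to be the trace of a unit. For products of two unipotent matrices this needs only Dirichlet's theorem. The evaluation of cocycles along words in elementary matrices is familiar from the computation of Stark--Heegner points \cite{DG,GM}. The group in (B) is a $p$-adic counterpart of the periodic cycle functionals of Katok and Kononenko \cite{KK}.

\section{Cocycles and their values at RM points}

Throughout, we put
\[
U^a=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad U=U^1,\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
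\]

\subsection{The cocycles of Darmon and Vonk}\label{ss:DV}

\subsubsection*{Standard points}
Let $v_0$ be the vertex of the Bruhat--Tits tree fixed by $\SL_2(\Z_p)$. Its stabiliser in $\Gamma$ is $G$. A point of $\Hp$ that is quadratic over $\Q_p$ reduces to a vertex or to the midpoint of an edge. We call it \emph{standard} if it reduces to $v_0$ or to the midpoint of an edge at $v_0$. Since $\Gamma$ acts without inversions, $\gamma_\tau\in G$ for every standard RM point $\tau$. The standard points of $\Q_{p^2}$ form the single $\SL_2(\Z_p)$-orbit
\[
X_0=\{z\in\cO_{\Q_{p^2}}: z\bmod p\notin\mathbb{F}_p\},
\]
and an RM point satisfies \eqref{inert} if and only if it lies in $X_0$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ and $z,w\in X_0$ we have
\begin{equation}\label{eq:diff}
gz-gw=\frac{z-w}{(cz+d)(cw+d)},\qquad |cz+d|=|cw+d|=1.
\end{equation}
Let $\Xi$ be the $G$-stable set of points of $\cO_{\Cp}$ whose reduction is not in $\mathbb{F}_{p^2}$, and fix $\xi\in\Xi$.

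\subsubsection*{The construction}
We recall the construction of \cite{DV21,DV22} in the form that we need. Write $(s_1,s_2)$ for the oriented geodesic from $s_1$ to $s_2$ in the complex upper half plane, and use a dot for intersection numbers. For a real quadratic irrationality $w$ with conjugate $w'$, and $s_1,s_2\in\PP^1(\Q)$, put
\[
\delta_w\{s_1,s_2\}=(w',w)\cdot(s_1,s_2)\in\{0,\pm1\}.
\]
This is $\Gamma$-invariant and additive in the path.

Let $\omega\in X_0$ be an RM point. Only finitely many $w\in G\omega$ have $\delta_w\{s_1,s_2\}\neq0$, and these numbers sum to zero. Indeed, the path is a sum of Farey edges, so it suffices to treat $(\infty,0)$. In that case the relevant $w$ are roots of forms $Ax^2+Bx+C$ of fixed discriminant with $AC<0$, and $S$ reverses the path.

For a vertex $v$ of the tree, the points of $\Gamma\omega$ reducing to $v$ form either the empty set or a $\Gamma$-translate of $G\omega$. Put
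\begin{equation}\label{eq:product}
\Phi_\omega\{s_1,s_2\}(z)=\prod_v\ \prod_{\substack{w\in\Gamma\omega\\ w\mapsto v}}\Bigl(\frac{z-w}{\xi-w}\Bigr)^{\delta_w\{s_1,s_2\}}.
\end{equation}
Each inner product is finite and its exponents sum to zero. It is therefore a product of cross-ratios of $z$, $\xi$ and two points above $v$. If $z$ reduces to within distance $R$ of $v_0$, and $v$ is at distance $n>R$ from $v_0$, such a cross-ratio is congruent to $1$ modulo $p^{n-R}$. Hence \eqref{eq:product} converges to an element of $\cM^\times$ with divisor $\sum_w\delta_w\{s_1,s_2\}(w)$.

A change of base point multiplies \eqref{eq:product} by a constant, so $\overline{J}_\omega(\gamma)=\Phi_\omega\{\infty,\gamma\infty\}$ defines a cocycle $\Gamma\to\cM^\times/\Cp^\times$ that is trivial on $\Gamma_\infty$. We have $\mathrm{H}^2(G,\Cp^\times)=0$ and $G^{\rm ab}\simeq\Z/12\Z$. Thus the restriction of $\overline{J}_\omega$ to $G$ lifts to a cocycle
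\[
J_\omega:G\longrightarrow\cM^\times,
\]
unique up to a character of order dividing $12$.

\begin{lemma}\label{lem:DV}
Let $\omega\in X_0$ be an RM point.
\begin{itemize}
\item[(i)] $J_\omega(U)$ is a constant of absolute value $1$.
\item[(ii)] $J_\omega(S)$ has a simple zero at some point of $G\omega$.
\item[(iii)] For $\gamma\in G$ and $z\in X_0\smallsetminus G\omega$, we have
$\ord_pJ_\omega(\gamma)(z)=\sum_{w\in G\omega}\delta_w\{\infty,\gamma\infty\}\ord_p(z-w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\in X_0\cup\Xi$. If $w\in\Gamma\omega$ does not reduce to $v_0$, then $|z-w|=|\xi-w|$. If it does, then $|\xi-w|=1$. So (iii) holds for $\Phi_\omega\{\infty,\gamma\infty\}$, and this function has absolute value $1$ on $\Xi$. It follows that $|J_\omega(\gamma)|$ is constant on $\Xi$. By the cocycle relation this constant is a homomorphism $G\to\mathbb{R}_{>0}$, so it equals $1$. This proves (i) and (iii).

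The geodesic $(\omega',\omega)$ crosses some Farey edge, and $G$ is transitive on oriented Farey edges. Hence $\delta_w\{\infty,0\}=1$ for some $w\in G\omega$, which is (ii).
\end{proof}

\begin{rmk}\label{rmk:rational}
A continuous automorphism of $\Cp$ over $\Q_{p^2}$ fixes $\overline{J}_\omega$, and so it sends $J_\omega$ to another lift. It therefore fixes $J_\omega^{12}$, and hence $J_p(\omega,\tau)^{12}\in\Q_{p^2}$.
\end{rmk}

\subsection{Tame cocycles}\label{ss:tame}

Let $K$ be a real quadratic field in which $p$ does not split. Put $F=K_p$, and write $z\mapsto\bar z$ for its non-trivial automorphism over $\Q_p$. Let $X\subset F$ be an $\SL_2(\Z_p)$-orbit of standard points. It is compact. It is also open: if $w\in X$, then every $t\in F$ close to $w$ can be written as
\begin{equation}\label{eq:affine}
t=\alpha^2w+\beta,\qquad \alpha\in\Z_p^\times,\ \beta\in\Z_p,
\end{equation}
with $(\alpha,\beta)\to(1,0)$ as $t\to w$.

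Let $\cC(X)$ be the group of functions of the form
\[
f(z)=h(z)\prod_{w\in X}(z-w)^{n_w},
\]
where the product is finite and $h:X\to\Cp^\times$ is continuous. We call $n_w$ the order of $f$ at $w$. The group $G$ acts on $\cC(X)$, and restriction to $X$ is an equivariant homomorphism $\cM^\times\to\cC(X)$.

\begin{defi}
A cocycle $J:G\to\cC(X)$ is \emph{tame} if $J(U)$ has no zeros or poles and $|J(U)|=1$ on $X$.
\end{defi}

By Lemma~\ref{lem:DV}, $J_\omega$ is tame. So is the restriction of a rigid meromorphic cocycle $J$. Indeed, $U$ and $U^{p^2}$ are conjugate in $\Gamma_\infty$, so the constant $J(U)$ is a root of unity.

For any cocycle $J:G\to\cC(X)$, the function $J(-1)$ has square $1$ and is $G$-invariant. It is constant, because $G$-orbits are dense in $X$. Therefore
\begin{equation}\label{eq:twoterm}
J(S)(z)\cdot J(S)(Sz)=J(-1)\quad\textrm{is independent of $z$.}
\end{equation}

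\subsection{Products of two unipotent matrices}

\begin{lemma}\label{lem:unip}
Let $W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ with $c\neq0$, let $x$ be a non-zero integer, and let $u\in\cO_K^\times$ have norm $1$ and satisfy $u>(c^2x)^2$. Suppose that
\[
y:=-\frac{(u-1)^2}{uc^2x}\in\Z\qquad\textrm{and}\qquad\tau:=\frac{a}{c}+\frac{x}{u-1}\in X.
\]
Then $\gamma_\tau=WU^yW^{-1}U^x$, and this matrix has eigenvalues $u^{\pm1}$. If $J$ is tame and $J(W)$ has order zero at $\tau$ and at $\tau+x$, then
\begin{equation}\label{eq:value}
J[\tau]=\frac{J(W)(\tau)}{J(W)(\tau+x)}\cdot J(U^y)(W^{-1}\tau)\cdot J(U^x)(\tau+x).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
P=WU^yW^{-1}=\begin{pmatrix}1-acy&a^2y\\-c^2y&1+acy\end{pmatrix},\qquad\gamma=PU^x.
\]
The trace of $\gamma$ is $2-c^2xy=u+u^{-1}$. Its bottom row, applied to $(\tau,1)$, gives
\[
1-c^2y\Bigl(\tau+x-\frac ac\Bigr)=1-\frac{c^2xy\,u}{u-1}=u.
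\]
As $c^2y\neq0$, it follows that $(\tau,1)$ is the eigenvector of $\gamma$ for $u$. Thus $\gamma=\gamma_\tau^k$ for some $k\geq1$.

Suppose that $k\geq2$, and put $\eta=u^{1/k}$. Since $\gamma_\tau\in G$, the Cayley--Hamilton theorem shows that $\gamma$ is congruent to a scalar $\lambda$ modulo the integer
\[
N=(\eta^k-\eta^{-k})/(\eta-\eta^{-1})\geq\eta^{k-1}\geq u^{1/2}.
\]
From $P\equiv\lambda U^{-x}$ we get $c^2y\equiv0$ and $a^2y\equiv-\lambda x\pmod N$. As $\lambda$ is invertible modulo $N$, this gives $N\mid c^2x$, contrary to $u>(c^2x)^2$. Hence $k=1$.

Finally, the cocycle relation gives $J(\gamma)=J(W)\cdot WJ(U^y)\cdot (PJ(W))^{-1}\cdot PJ(U^x)$. Evaluating at $\tau$ and using $P^{-1}\tau=\tau+x$, we obtain \eqref{eq:value}.
\end{proof}

\section{Proofs of Theorem~\ref{thmA} and Theorem~\ref{thmB}}

\subsection{Set-up}\label{ss:setup}

Let $K$, $F$ and $X$ be as in \S\ref{ss:tame}, and let $J=(J_1,\dots,J_r)$ be a tuple of tame cocycles. For $w\in X$, let $\nu(w)\in\Z^r$ be the vector of orders at $w$ of the functions $J_i(S)$. The set
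\[
Z=\{w\in X:\nu(w)\neq0\}
\]
is finite, and it is stable under $S$ by \eqref{eq:twoterm}. For $\lambda\in F^\times$ and $\nu\in\Z^r$ put $\lambda^\nu=(\lambda^{\nu_1},\dots,\lambda^{\nu_r})$. Let $\Omega(J)\subset(F^\times)^r$ be the group generated by the elements $\lambda^{\nu(w)}$, for $\lambda\in F^\times$ and $w\in Z$. Fix $M\geq1$ and put $\cN=(1+p^M\cO_{\Cp})^r$.

\begin{thm}\label{thm:main}
For every $\theta\in\Omega(J)$, there are infinitely many inequivalent RM points $\tau\in K\cap X$ with $J[\tau]\in\theta\cN$.
\end{thm}

The proof is given in \S\ref{ss:proof}, after two preparatory subsections. We work in the discrete group $A=(\Cp^\times)^r/\cN$.

Every unit of $\cO_{\Cp}$ has finite order modulo $p^M$. Hence the function $J(U):X\to A$ is locally constant and has finite order. Say it is invariant under translation by $p^h$ and killed by $e_1$, and put $e=p^he_1$. By the cocycle relation,
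\beg{}in{equation}\label{eq:e}
J(U^{a})=1\ \textrm{ in $A$, at every point of $X$, for all $a\in e\Z$.}
\end{equation}
In particular, the function $J(U^a):X\to A$ depends only on $a$ modulo $e$.

Let $e'$ be the prime-to-$p$ part of $e$. Then $(a,z)\mapsto J(U^a)(z)$ extends from $e'\Z\times X$ to a locally constant function $\Z_p\times X\to A$, which we denote by $\phi_{U^a}(z)$. By continuity,
\begin{equation}\label{eq:Uinv}
\phi_{U^a}(z)\,\phi_{U^{-a}}(z-a)=1.
\end{equation}
We also write $\phi_S:X\smallsetminus Z\to A$ for the locally constant function given by $J(S)$.

\subsection{Words and loops}

A \emph{word} is a finite sequence $\bw=(g_1,\dots,g_k)$ of letters, each equal to $S$ or to some $U^a$ with $a\in\Z_p$. Its product is denoted by $[\bw]\in\SL_2(\Z_p)$. For $z\in X$ put $z_0=z$ and $z_i=g_i^{-1}z_{i-1}$. The \emph{stops} of $\bw$ from $z$ are the points $z_{i-1}$ for which $g_i=S$. We say that $\bw$ is \emph{admissible} at $z$ if no stop lies in $Z$, and in that case we put
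\[
V_\bw(z)=\prod_{i=1}^k\phi_{g_i}(z_{i-1})\in A.
\]
Admissibility is an open condition on $z$ and on the exponents of $\bw$, and $V_\bw(z)$ is locally constant in these variables. We call $\bw$ \emph{integral} if its exponents lie in $e'\Z$. For an integral word admissible at $z$, the function $J([\bw])$ has order zero at $z$, and
\begin{equation}\label{eq:integral}
J([\bw])(z)=V_\bw(z)\quad\textrm{in $A$.}
\end{equation}

If $\bw$ is admissible at both points of a pair $\bz=(z,z^*)\in X^2$, we put $R_\bw(\bz)=V_\bw(z)/V_\bw(z^*)$. Let $\bw^-$ be obtained from $\bw$ by reversing the order of the letters and negating the exponents, so that $[\bw^-]=\pm[\bw]^{-1}$. Its stops from $[\bw]^{-1}z$ are the images under $S$ of the stops of $\bw$ from $z$. From \eqref{eq:twoterm} and \eqref{eq:Uinv} we get, for admissible words,
\begin{equation}\label{eq:groupoid}
R_{\bv\bw}(\bz)=R_\bv(\bz)\,R_\bw([\bv]^{-1}\bz),\qquad R_{\bw^-}([\bw]^{-1}\bz)=R_\bw(\bz)^{-1}.
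\end{equation}

The next lemma provides detours around $Z$.

\begin{lemma}\label{lem:detour}
Let $Y\subset X$ be a finite set and let $g\in\SL_2(\Z_p)$. There is a word $\bw$, admissible at every point of $Y$, with $[\bw]=\pm g$.
\end{lemma}

\begin{proof}
The group $\SL_2(\Z_p)$ is generated by $S$ and the $U^a$. Treating the letters one at a time from left to right, we are reduced to the case $g=S$.

For $a\in\Z_p^\times$, let $\mathbf{n}(a)=(U^a,S,U^{1/a},S,U^a)$. Its stops from $z$ are $z-a$ and $-z/(a(z-a))$, and $[\mathbf{n}(a)]^{-1}z=-a^2/z$. The word $\mathbf{n}(a)\,\mathbf{n}(1)\,\mathbf{n}(1/a)$ therefore moves $z$ successively to $-a^2/z$, $z/a^2$ and $-1/z$, so its product is $\pm S$. Its stops from $z$ are
\[
z-a,\qquad\frac{-z}{a(z-a)},\qquad-\frac{a^2+z}{z},\qquad\frac{-a^2}{a^2+z},\qquad\frac{z-a}{a^2},\qquad\frac{-az}{z-a}.
\]
Each of these is a non-constant rational function of $a$. So for all but finitely many $a$, none of them lies in $Z$ for any $z\in Y$.
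\end{proof}

A \emph{loop} is a word with product $\pm1$. For $\bz\in X^2$, let
\[
\Lambda(\bz)=\{R_\bw(\bz):\textrm{$\bw$ is a loop admissible at both points of $\bz$}\}.
\]
By \eqref{eq:groupoid} this is a subgroup of $A$. It depends only on the $\SL_2(\Z_p)$-orbit of $\bz$. Indeed, by Lemma~\ref{lem:detour} any pair in the orbit has the form $[\bv]^{-1}\bz$ with $\bv$ admissible at $\bz$, and then $R_{\bv\bw\bv^-}(\bz)=R_\bw([\bv]^{-1}\bz)$ for every admissible loop $\bw$.

\begin{prop}\label{prop:loops}
If $\bz=(z,z^*)\in X^2$ and $z^*\notin\{z,\bar z\}$, then $\Lambda(\bz)$ contains the image of $\Omega(J)$ in $A$.
\end{prop}

\begin{proof}
Let $w\in Z$ and $\lambda\in F^\times$. After moving $\bz$ in its orbit, we may assume that $z=w$. The stabiliser of $w$ in $\SL_2(\Z_p)$ is an infinite subgroup of a torus, and its elements other than $\pm1$ fix only $w$ and $\bar w$. So the orbit of $z^*$ under this stabiliser is infinite, and we may also assume that $z^*\notin Z$. By Lemma~\ref{lem:detour}, there is a word $\mathbf{d}$ with $[\mathbf{d}]=\pm S$ that is admissible at $w$ and at $z^*$.

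For $t\neq w$ close to $w$, write $t=\alpha^2w+\beta$ as in \eqref{eq:affine}, and put $t^*=\alpha^2z^*+\beta$. The pair $(t,t^*)$ is in the orbit of $\bz$, and it tends to $\bz$ as $t\to w$. Both $\mathbf{d}$ and the one-letter word $S$ are admissible at $t$ and at $t^*$. Using the loop $S\,\mathbf{d}^-$, we see that $\Lambda(\bz)$ contains
\[
\rho(t)=\frac{J(S)(t)}{J(S)(t^*)}\cdot R_{\mathbf{d}}(t,t^*)^{-1}.
\]
In $A$, each of $J(S)(t)\,(t-w)^{-\nu(w)}$, $J(S)(t^*)$ and $R_{\mathbf{d}}(t,t^*)$ is constant for $t$ close to $w$. Hence for large $n$,
\[
\lambda^{\nu(w)}=\rho(w+p^n\lambda)/\rho(w+p^n)\in\Lambda(\bz).\qedhere
\]
\end{proof}

\subsection{Approximation in a fixed field}

To apply Lemma~\ref{lem:unip}, we need a unit that is congruent to $1$ at the primes other than $p$ dividing $cx$, and whose $p$-adic position is prescribed. The two conditions are compatible if those primes are not too close to $\pm1$ in $\Z_p$.

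Choose $B\geq4$ such that $\ord_p(\ell^2-1)\leq B$ for every prime $\ell\mid e'$. Call a non-zero integer \emph{good} if all its prime factors $\ell\neq p$ satisfy $\ord_p(\ell^2-1)\leq B$. Thus $e$ is good.

\begin{lemma}\label{lem:good}
For every $N\geq1$, each class in $(\Z/N\Z)^\times$ contains a good integer.
\end{lemma}

\begin{proof}
The primes that are not good satisfy $\ell^2\equiv1\pmod{p^5}$, so they have density at most $4/\varphi(p^5)\leq1/4$. The primes in a proper subgroup of $(\Z/N\Z)^\times$ have density at most $1/2$. Hence the good primes not dividing $N$ generate this finite group.
\end{proof}

Let $\varepsilon>1$ be a unit of $K$ of norm $1$, and put $\varepsilon_0=\varepsilon^{(p^2-1)p^B}$. The closure $\cU$ of $\varepsilon_0^{\Z}$ in $F^\times$ is an infinite pro-$p$ group of elements of norm $1$.

\begin{prop}\label{prop:approx}
Let $\bw$ be a word ending with two letters $U^a,S$, and suppose that the lower left entry $c$ of $[\bw]$ is non-zero. Let $x\in e\Z_p\smallsetminus\{0\}$ and $u\in\cU$ satisfy $(u-1)^2/(uc^2x)\in e\Z_p$. Then, arbitrarily close to the exponents of $\bw$, to $x$ and to $u$, one can find the exponents of an integral word $\tilde\bw$, an integer $\tilde x\in e\Z$, and infinitely many positive powers $\tilde u$ of $\varepsilon$, such that
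\[
\frac{(\tilde u-1)^2}{\tilde u\,\tilde c^{\,2}\tilde x}\in e\Z,
\]
where $\tilde c$ is the lower left entry of $[\tilde\bw]$.
\end{prop}

\begin{proof}
Let $n$ be large. We first make $\tilde c$ good. Replace each exponent of $\bw$ by an element of $e'\Z$ congruent to it modulo $p^n$. The lower left entry becomes
\[
c_0=a_0c'+d'\neq0,
\]
where $a_0$ is the last exponent and $(c',d')$ is the bottom row of the product of the earlier letters. In particular $\gcd(c_0,c')=1$. If $c'=0$, then $c_0=\pm1$ is already good. Otherwise write $c_0=c_1c_2$, where the prime factors of $c_1$ divide $ep$ and $c_2$ is prime to $ep$. By Lemma~\ref{lem:good}, there is a good integer $m\equiv c_2\pmod{e'p^nc'}$. Adding $(c_1m-c_0)/c'\in e'p^n\Z$ to $a_0$ gives an integral word $\tilde\bw$ for which $\tilde c=c_1m$ is good.

Next write $x=ep^kx_1$ with $k\geq0$ and $x_1\in\Z_p^\times$. Put $\tilde x=ep^km_1$, where $m_1\equiv x_1\pmod{p^n}$ is good.

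Let $N$ be the prime-to-$p$ part of the good integer $e\,\tilde c^{\,2}\tilde x$. For a prime $\ell$, every group $(\cO_K/\ell^i)^\times$ is killed by $\ell^2-1$ times a power of $\ell$. Hence the order of $\varepsilon$ modulo $N$ has $p$-adic valuation at most $B$, and the order $o$ of $\varepsilon_0$ modulo $N$ is prime to $p$. So $\varepsilon_0^o$ topologically generates $\cU$, and infinitely many of its positive powers $\tilde u$ satisfy $\tilde u\equiv u\pmod{p^n}$.

For such $\tilde u$, the integer $(\tilde u-1)^2/\tilde u=\tilde u+\tilde u^{-1}-2$ is divisible by $N$. Thus the rational number in the statement lies in $e\Z_\ell$ for all $\ell\neq p$. It lies in $e\Z_p$ as well once $n$ is large, because $e\Z_p$ is open.
\end{proof}

\subsection{The density theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\tau_0\in X$, and write $\tau_0=s+\iota$ with $s\in\Q_p$ and $\bar\iota=-\iota$. By Lemma~\ref{lem:detour}, there is a word $\bw_0$, admissible at $\tau_0$, with $[\bw_0]\infty=s$. The lower left entry $c$ of $[\bw_0]$ is non-zero, so $\bw_0$ contains a letter $S$. After deleting the letters that follow the last $S$, and inserting $U^0$ before it, we may assume that $\bw_0$ ends as in Proposition~\ref{prop:approx}.

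For $u\in\cU\smallsetminus\{\pm1\}$, put
\[
x=2\iota\,\frac{u-1}{u+1}\in\Q_p^\times,\qquad
\tau=s+\frac{x}{u-1}=s+\frac{2\iota}{u+1},\qquad
y=-\frac{(u-1)^2}{uc^2x}=-\frac{u^2-1}{2\iota uc^2}\in\Q_p.
\]
As $u\to1$, we have $x\to0$, $y\to0$ and $\tau\to\tau_0$. Fix $u$ so close to $1$ that:
\begin{itemize}
\item[(a)] $x,y\in e\Z_p$ and $\tau\in X$;
\item[(b)] $\bw_0$ is admissible at both points of $\bz=(\tau,\tau+x)$, and $R_{\bw_0}(\bz)=1$.
\end{itemize}
Since $x\in\Q_p^\times$, we have $\tau+x\notin\{\tau,\bar\tau\}$. By Proposition~\ref{prop:loops}, there is an admissible loop $\mathbf{l}$ with $R_{\mathbf{l}}(\bz)=\theta$ in $A$. The word $\bw=\mathbf{l}\,\bw_0$ then satisfies
\[
[\bw]=\pm[\bw_0],\qquad R_\bw(\bz)=\theta.
\]

Apply Proposition~\ref{prop:approx} to $(\bw,x,u)$, taking $\tilde u>(\tilde c^{\,2}\tilde x)^2$. Put $W=[\tilde\bw]$ and
\[
\tilde\tau=W\infty+\frac{\tilde x}{\tilde u-1}\in K.
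\]
If the approximation is close enough, then $\tilde\tau\in X$, the word $\tilde\bw$ is admissible at $\tilde\tau$ and $\tilde\tau+\tilde x$, and $R_{\tilde\bw}(\tilde\tau,\tilde\tau+\tilde x)=\theta$. Lemma~\ref{lem:unip} now applies. The last two factors in \eqref{eq:value} are trivial in $A$ by \eqref{eq:e}, and the first equals $\theta$ by \eqref{eq:integral}. Hence $J[\tilde\tau]\in\theta\cN$.

Finally, $\gamma_{\tilde\tau}$ has eigenvalues $\tilde u^{\pm1}$, so distinct choices of $\tilde u$ give inequivalent points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $X=X_0$ and $J=(J_{\omega_1},\dots,J_{\omega_r})$. The divisors of the $J_{\omega_i}(S)$ have disjoint supports. So by Lemma~\ref{lem:DV}(ii), every standard basis vector of $\Z^r$ occurs as some $\nu(w)$. Hence $\Omega(J)=(\Q_{p^2}^\times)^r$, and Theorem~\ref{thm:main} gives the result.
\end{proof}

\subsection{Rigid meromorphic cocycles}

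\begin{proof}[Proof of Theorem~\ref{thmB}]
We begin with (i). Since $\Gamma=G\,\Gamma_\infty$ and $G$ is generated by $S$ and $U$, the function $f=J(S)$ is not constant. Let $C\subset K_p$ be a closed ball around $\varepsilon$, so small that $C$ does not meet $\Q_p$ and $|z-\bar z|$ is constant on $C$. Infinitely many of the points $\tau=\varepsilon^n$ with $n\geq1$ lie in $C$. Their discriminants $(\tau-\bar\tau)^2$ are distinct and have the same $p$-adic valuation, so these points are inequivalent.

If $t$ is the trace of $\tau$, then $U^tS$ fixes $\tau$ and is a positive power of $\gamma_\tau$. Moreover
\[
J(U^tS)(\tau)=J(U)^t\,f(-1/\tau),
\]
and $J(U)$ is a root of unity. The function $f(-1/z)$ has finitely many zeros and poles on $C$. Suppose that it takes values that are roots of unity at infinitely many points of $C$. Distinct roots of unity are at distance at least $|p|$, so it is then constant along a convergent sequence of distinct points. This forces $f$ to be constant, a contradiction, and (i) follows.

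For (ii), let $w\in K_p$ be the given zero or pole. Conjugating $J$ by $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ does not change its set of values on $K$. So we may assume that $w_1=gw$ is standard for some $g\in\Gamma$. The function $gJ(\gamma)=J(g\gamma)/J(g)$ has order $\pm m$ at $w_1$. Since $\Gamma=G\,\Gamma_\infty$, it is a constant times a product of $G$-translates of $f^{\pm1}$. Hence $m$ is an integral combination of orders of $f$ at points of $X=\SL_2(\Z_p)w_1$. Therefore $\Omega(J)\supset(K_p^\times)^m$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The other variable: varying the cocycle}

In this section, $K$ is a real quadratic field in which $p$ is inert. We let $Y$ be the set of RM points in $X_0$ that do not lie in $K$.

\subsection{Valuations and intersection numbers}

\begin{lemma}\label{lem:anti}
For $\omega\in K\cap X_0$ and $\tau\in Y$, we have $\ord_pJ_p(\omega,\tau)=-\ord_pJ_p(\tau,\omega)$.
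\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:DV}(iii) with $\gamma=\gamma_\tau$ and $z=\tau$. The group $\gamma_\tau^\Z$ acts freely on $G\omega$, and by \eqref{eq:diff} the weight $\ord_p(\tau-w)$ is constant on its orbits. The cusps $\gamma_\tau^k\infty$ tend to $\tau$ as $k\to+\infty$ and to $\tau'$ as $k\to-\infty$. So the coefficients in the orbit of $w$ add up to
\[
\sum_{k\in\Z}\delta_w\{\gamma_\tau^k\infty,\gamma_\tau^{k+1}\infty\}=(w',w)\cdot(\tau',\tau).
\]
We obtain
\[
\ord_pJ_p(\omega,\tau)=\sum_{(w,t)\in G\backslash(G\omega\times G\tau)}\bigl((w',w)\cdot(t',t)\bigr)\ord_p(t-w),
\]
which is antisymmetric in $\omega$ and $\tau$.
\end{proof}

\subsection{A cocycle in the first variable}

Let $\cC^1\subset\cC(X_0)$ be the subgroup of functions $h(z)\prod(z-w)^{n_w}$ with $|h|=1$. It is $G$-stable by \eqref{eq:diff}.

\begin{prop}\label{prop:theta}
For each $\tau\in Y$, there is a tame cocycle $\Theta_\tau:G\to\cC^1$ such that:
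\begin{itemize}
\item[(i)] $\Theta_\tau[\omega]=J_p(\omega,\tau)^{12}$ for all $\omega\in K\cap X_0$;
\item[(ii)] the divisor of $\Theta_\tau(S)$ is non-zero and supported on $G\tau$.
\end{itemize}
\end{prop}

\begin{proof}
We first express $J_p(\omega,\tau)^{12}$ in terms of the function $f_\omega=\Phi_\omega\{\infty,0\}$. Write $J_\omega(S)=\mu f_\omega$ and $J_\omega(U)=\kappa$, with $\mu,\kappa\in\Cp^\times$. Write $\gamma_\tau$ as a word in $S$ and integer powers of $U$, and let $z_1,\dots,z_m\in G\tau$ be its stops from $\tau$. As $\gamma_\tau$ fixes $\tau$, we have
\begin{equation}\label{eq:cyclic}
z_{i+1}\in Sz_i+\Z\qquad\textrm{for all $i\in\Z/m\Z$.}
\end{equation}
If $b$ is the sum of the exponents of the word, then $J_p(\omega,\tau)=\mu^m\kappa^b\prod_if_\omega(z_i)$. Evaluating the relations $J_\omega(S^4)=1$ and $J_\omega((US)^6)=1$ at $\xi$ expresses $\mu^{-4}$ and $(\kappa\mu)^{-6}$ as products of values of $f_\omega$ at fixed points of $\Xi$. Hence there are integers $n_z$, independent of $\omega$ and almost all zero, with
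\begin{equation}\label{eq:twelve}
J_p(\omega,\tau)^{12}=\prod_{i=1}^mf_\omega(z_i)^{12}\prod_{z\in\Xi}f_\omega(z)^{n_z}.
\end{equation}

Next we realise each function $\omega\mapsto f_\omega(z)$ as the value of a cocycle. Choose $x_0\in\mathbb{C}$, with real part in $(0,1)$ and imaginary part greater than $1$, lying on no geodesic with endpoints in $\PP^1(\Q)$. For $z\in G\tau\cup\Xi$, $\gamma\in G$ and $t\in X_0$, put
\[
k_z(\gamma)(t)=\prod_{g_0\in\Gamma/G}\ \prod_{g\in g_0G/\pm1}\Bigl(\frac{z-gt}{\xi-gt}\Bigr)^{(gx_0,\,g\gamma x_0)\cdot(\infty,0)}.
\]
Each inner product is finite and its exponents sum to zero. To see this, write $g_0^{-1}(\infty,0)$ as a sum of Farey edges. The segment $(x_0,\gamma x_0)$ crosses only finitely many Farey edges, and the $G/\pm1$-orbit of an oriented Farey edge contains each of them once with each orientation.

The points $gt$ with $g\in g_0G$ all reduce to $g_0v_0$. So the product converges uniformly in $t$, by the estimate used for \eqref{eq:product}. The factors with $g\notin G$ have absolute value $1$, and \eqref{eq:diff} then shows that $k_z(\gamma)\in\cC^1$. Its divisor is zero if $z\in\Xi$, and it is supported on $G\tau$ if $z\in G\tau$.

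Splitting the segment $(x_0,\gamma\delta x_0)$ at $\gamma x_0$, and replacing $g$ by $g\gamma^{-1}$ in the second part, shows that $k_z$ is a cocycle. Now take $t=\omega\in K\cap X_0$ and $\gamma=\gamma_\omega$. The elements $g$ with a given value $w=g\omega$ form a coset of $\pm\gamma_\omega^\Z$, and their exponents add up to $(w',w)\cdot(\infty,0)$. Therefore $k_z[\omega]=f_\omega(z)$. By \eqref{eq:twelve}, the cocycle
\[
\Theta=\prod_{i=1}^mk_{z_i}^{12}\prod_{z\in\Xi}k_z^{n_z}
\]
satisfies (i).

It remains to make $\Theta$ tame. The only Farey edge crossed by $(x_0,x_0+1)$ is $(\infty,1)$. So for $z\in G\tau$, the divisor of $k_z(U)$ is $\pm((z+1)-(Sz+1))$, with a sign independent of $z$. By \eqref{eq:cyclic}, the divisor of $\Theta(U)$ has the form $UD-D$ for a finite divisor $D=\sum d_w(w)$ on $G\tau$. Put $q(t)=\prod(t-w)^{d_w}$ and
\[
\Theta_\tau(\gamma)=\Theta(\gamma)\cdot q/\gamma q.
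\]
This cocycle takes values in $\cC^1$ and is tame. It has the same values as $\Theta$ on $K\cap X_0$, and its divisors are supported on $G\tau$.

Suppose that the divisor of $\Theta_\tau(S)$ is zero. Then $|\Theta_\tau(\gamma)|=1$ for all $\gamma\in G$. By (i) and Lemma~\ref{lem:anti}, $J_p(\tau,\omega)$ is a unit for every $\omega\in K\cap X_0$. This contradicts Theorem~\ref{thmA}, and so (ii) holds.
\end{proof}

\subsection{Hecke operators}

The cocycle $J_\omega$ need not extend to $\Gamma$. As in \cite{DV21}, we remove the obstruction with a Hecke operator.

Fix a prime $\ell\neq p$. Let $\alpha_0,\dots,\alpha_\ell$ be the matrices $\left(\begin{smallmatrix}1&i\\0&\ell\end{smallmatrix}\right)$, for $0\leq i<\ell$, and $\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)$. For $\gamma$ in $G$ or in $\Gamma$, write $\alpha_i\gamma=\gamma_i\alpha_{i'}$ with $\gamma_i$ in the same group. The Hecke operator $T=T_\ell$ acts on cocycles by
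\[
(TJ)(\gamma)=\prod_i\alpha_i^{-1}J(\gamma_i).
\]

\begin{lemma}\label{lem:lift}
There is a monic polynomial $Q$ with integer coefficients such that, for every $\omega\in K\cap X_0$, the cocycle $(Q(T)J_\omega)^{12}$ extends to a rigid meromorphic cocycle with all its zeros and poles in $K$.
\end{lemma}

\begin{proof}
The obstruction to lifting a cocycle $\Gamma\to\cM^\times/\Cp^\times$ to $\cM^\times$ lies in
\[
\mathrm{H}^2(\Gamma,\Cp^\times)=\Hom(\mathrm{H}_2(\Gamma,\Z),\Cp^\times),
\]
and its formation commutes with $T$. The group $\mathrm{H}_2(\Gamma,\Z)$ is finitely generated, because $\Gamma$ is the amalgam of two copies of $G$ along $\Gamma_0(p)$ \cite[II.1.4]{Ser}. So it is killed by $Q(T)$ for some monic $Q$, and $Q(T)\overline{J}_\omega$ lifts to a cocycle $J:\Gamma\to\cM^\times$. Since the $\alpha_i$ are rational and upper triangular, $J$ is constant on $\Gamma_\infty$ and has its zeros and poles in $K$. Its restriction to $G$ differs from $Q(T)J_\omega$ by a character, so $J^{12}$ is the required extension.
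\end{proof}

Let $\mathcal{D}$ be the free abelian group on $G\backslash Y$. If a cocycle $J:G\to\cM^\times$ has its zeros and poles in $K$, then $\tau\mapsto J[\tau]$ extends to a homomorphism $\mathcal{D}\to\Cp^\times$.

For $\tau\in Y$, consider the permutation $i\mapsto i'$ defined by $\gamma_\tau$. If $i$ lies in a cycle of length $n$, then $\alpha_i\gamma_\tau^n\alpha_i^{-1}=\gamma_{\alpha_i\tau}^{k_i}$ for some $k_i\geq1$. By the cocycle relation, this cycle contributes $J[\alpha_i\tau]^{k_i}$ to $(TJ)[\tau]$. Thus
\begin{equation}\label{eq:adjoint}
(TJ)[\tau]=J[T\tau],\qquad\textrm{where}\quad T\tau:=\sum_{\textrm{cycles}}k_i\cdot(\alpha_i\tau)\in\mathcal{D}.
\end{equation}

\begin{lemma}\label{lem:inj}
For every monic polynomial $Q$, the operator $Q(T)$ is injective on $\mathcal{D}$.
\end{lemma}

\begin{proof}
Define the \emph{level} of $\tau$ to be the $\ell$-adic valuation of the conductor of the multiplier ring of $\Z\tau+\Z$. The points $\alpha_i\tau$ correspond to the $\ell+1$ sublattices of index $\ell$. If $\tau$ has level $n$, then all of them have level at most $n+1$, and at least one has level $n+1$. If $n\geq1$, then exactly one has level $n-1$.

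Moreover, $\tau_2$ occurs in $T\tau_1$ if and only if $\tau_1$ occurs in $T\tau_2$. So a class of level $n+1$ occurs in $T\tau$ for only one class $\tau$ of level $n$. It follows that if the highest level in a non-zero $D\in\mathcal{D}$ is $n$, then the highest level in $TD$ is $n+1$. Hence the highest level in $Q(T)D$ is $n+\deg Q$, and $Q(T)D\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $Q$ be as in Lemma~\ref{lem:lift}, and write
\[
Q(T)\tau_i=\sum_{j=1}^sa_{ij}\,t_j
\]
with pairwise inequivalent $t_1,\dots,t_s\in Y$. By Lemma~\ref{lem:inj}, the matrix $(a_{ij})$ has rank $r$. So the image of the homomorphism $(\Q_{p^2}^\times)^s\to(\Q_{p^2}^\times)^r$ that it defines contains all $d_1$-th powers, for some $d_1\geq1$.

For $\omega\in K\cap X_0$, let $J$ be the rigid meromorphic cocycle extending $(Q(T)J_\omega)^{12}$. By \eqref{eq:adjoint} and Proposition~\ref{prop:theta}(i),
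\[
J[\tau_i]=\prod_{j=1}^s\Theta_{t_j}[\omega]^{a_{ij}}.
\]
By Proposition~\ref{prop:theta}(ii), the group $\Omega(\Theta_{t_1},\dots,\Theta_{t_s})$ contains all $d_2$-th powers in $(\Q_{p^2}^\times)^s$, for some $d_2\geq1$. Theorem~\ref{thm:main} now gives the result with $d=d_1d_2$.
\end{proof}

\subsection{Ring class fields}

We use the following weak form of the algebraicity conjecture and reciprocity law of \cite{DV21}. The choice between the action $\star$ and its inverse plays no role below.

\begin{conj}[Darmon--Vonk]\label{conj:DV}
Let $J$ be a rigid meromorphic cocycle with all its zeros and poles in $K$. Let $\tau\in Y$ and $L=\Q(\tau)$. Then for some $N\geq1$ we have $J[\tau]^N\in H_JH_\tau$, and
\[
\sigma\bigl(J[\tau]^N\bigr)=J[\sigma\star\tau]^N\qquad\textrm{for all $\sigma\in\Gal(H_JH_\tau/H_JL)$.}
\]
\end{conj}

\begin{proof}[Proof of Corollary~\ref{corC}]
We normalise $\log_p$ by $\log_pp=0$. Apply Theorem~\ref{thmC} to the classes $\sigma\star\tau$, with target $p(1+p^2)$ at $\sigma=1$ and target $1$ at the other classes. We obtain $J$ such that
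\begin{equation}\label{eq:delta}
\ord_pJ[\tau]=d,\qquad\ord_pJ[\sigma\star\tau]=0\quad\textrm{for $\sigma\neq1$.}
\end{equation}
The first sum in (i) equals $d$. The second is congruent to $d\log_p(1+p^2)$ modulo $p^M$, so it is non-zero once $M$ is large. This proves (i).

Assume Conjecture~\ref{conj:DV}, and put $\alpha=J[\tau]^N$. By \eqref{eq:delta}, an element of $\Gal(H_JH_\tau/H_JL)$ that fixes $\alpha$ is trivial on $H_\tau$. Hence $H_JL(\alpha)=H_JH_\tau$.

Let $E$ be the Galois closure of $KL(\alpha)$ over $\Q$, and let $\sigma\in\Gal(\overline{\Q}/E)$. Choose $g\in\Gal(\overline{\Q}/K)$ acting non-trivially on $L$. The commutator $\sigma g\sigma^{-1}g^{-1}$ fixes $E$, because $E/\Q$ is Galois. It fixes $H_J$, because $H_J/K$ is abelian. So it fixes $H_JL(\alpha)$, which contains $H_\tau$. On the other hand, $g$ acts on $\Gal(H_\tau/L)$ by inversion, so the commutator restricts to $\sigma^2$ on $H_\tau$. Thus the image of $\Gal(\overline{\Q}/E)$ in $\Gal(H_\tau/L)$ is killed by $2$, which completes the proof of (ii).
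\end{proof}

\end{document}
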